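\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LM}{\mathrm{LMod}_{2n+2}}
\newcommand{\LMb}{\mathrm{LMod}_{2n+1}^1}
\newcommand{\LMp}{\mathrm{LMod}_{2n+2,\ast}}
\newcommand{\SM}{\mathrm{SMod}_{g;k}}
\newcommand{\SMb}{\mathrm{SMod}_{g;k}^1}
\newcommand{\SMp}{\mathrm{SMod}_{g,\ast;k}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\numberwithin{equation}{section}

\title[Minimal presentations for superelliptic mapping class groups]{Minimal presentations for the balanced superelliptic mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give presentations with three generators and at most nine relations for the balanced superelliptic mapping class groups and the corresponding liftable mapping class groups, when the covering has $2n+2\geq 10$ branch points. For surfaces with one boundary component, for surfaces with one marked point, and for closed surfaces with odd $n$, both the number of generators and the number of relations are the least possible. For closed surfaces with even $n$, we prove that the groups are generated by two elements.
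\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ denote the closed oriented surface of genus $g$. Fix integers $n\geq 1$ and $k\geq 3$, and put $g=n(k-1)$. The \emph{balanced superelliptic covering} $\Sigma_g\to\Sigma_0$ is the $k$-fold cyclic covering branched over $2n+2$ points $p_1,\dots,p_{2n+2}$, with local monodromy $+1$ at the points of odd index and $-1$ at the points of even index. The \emph{balanced superelliptic mapping class group} $\SM$ is the normalizer of the deck group in the mapping class group of $\Sigma_g$. By Birman and Hilden~\cite{BH}, its quotient by the deck group is the \emph{liftable mapping class group} $\LM$, which consists of the mapping classes of the marked sphere that lift to $\Sigma_g$. If we require $p_{2n+2}$ and its preimage to be fixed, we obtain groups $\LMp$ and $\SMp$. If we require a disk around $p_{2n+2}$ and its preimage to be fixed pointwise, we obtain groups $\LMb$ and $\SMb$.

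Ghaswala and Winarski~\cite{GW} showed that a mapping class is liftable exactly when it preserves the parity of all the indices or reverses the parity of all the indices, and they found a finite presentation for $\LM$. Hirose and Omori~\cite{HO} found finite presentations for all six groups and computed their first homology groups. These presentations have about $2n^2$ generators and more than $\binom{2n+2}{5}$ relations. Omori~\cite{O} then proved that three elements generate each of the groups. For $n\geq 2$ his generating sets are minimal, except possibly for $\LM$ and $\SM$ with even $n$. For arbitrary cyclic coverings of the sphere, Kapari, Rajeevsarathy, and Sanghi~\cite{KRS} gave an algorithm which produces a presentation from one of the pure mapping class group. In all of these presentations the number of relations tends to infinity with $n$.

In this paper we show that the number of relations can be bounded independently of $n$ and $k$, and we find its exact minimum in the following cases. Put $\Z_l=\Z/l\Z$.

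\begin{thm}\label{thm_main}
Let $n\geq 4$ and $k\geq 3$, and let $G$ and $\rho$ be as in the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c}
G & n & \rho\\ \hline
\LMb,\ \SMb & \text{arbitrary} & 8\\
\LMp,\ \SMp \text{ with odd } k & \text{arbitrary} & 8\\
\SMp \text{ with even } k & \text{arbitrary} & 9\\
\LM,\ \SM \text{ with odd } k & \text{odd} & 7\\
\SM \text{ with even } k & \text{odd} & 8
\end{array}
\]
Then $G$ admits a presentation with three generators and $\rho$ relations. Every presentation for $G$ has $d\geq 3$ generators and at least $\rho+(d-3)$ relations. Moreover, $H_2(G;\Z_2)\cong\Z_2^{\rho}$.
\end{thm}

In particular, these groups are efficient and have deficiency $3-\rho$. The presentations are given in Theorems~\ref{thm_b}, \ref{thm_p}, and~\ref{thm_c}. The next theorem determines the minimal number of generators in the cases left open in~\cite{O}.

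\begin{thm}\label{thm_even}
For even $n\geq 2$ and $k\geq 3$, the groups $\LM$ and $\SM$ are generated by two elements. For even $n\geq 4$, each of them admits a presentation with two generators and at most eleven relations, and one with three generators and at most nine relations.
\end{thm}

We have not determined the minimal number of relations for the groups in Theorem~\ref{thm_even}. We also make no attempt to minimize the lengths of the relators, which are defined recursively and are long.

Our starting point is Manfredini's presentation for the mixed braid groups~\cite{M}. As in Artin's two-generator presentation for the braid group (see~\cite{A,V}) and in Omori's generating sets, one generator is a long product which shifts the others. The main step, Lemma~\ref{lem_chain}, shows that an arbitrarily long list of commutative relations can be absorbed into relations which are needed anyway. It also gives a presentation for every braid group with two generators and three relations (Corollary~\ref{cor_braid}). For the symmetric groups, presentations with a bounded number of relations were obtained by other methods in~\cite{GKKL}. Our lower bounds come from the classical homological estimate for the deficiency~\cite{E}.

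The paper is organized as follows. In Section~\ref{sec_prelim} we describe the six groups in terms of mixed braid groups. Section~\ref{sec_tools} contains the lemmas for combining relations. We treat surfaces with a boundary component or a marked point in Section~\ref{sec_b}, and closed surfaces in Section~\ref{sec_c}, where Theorem~\ref{thm_even} is proved. In Section~\ref{sec_h} we estimate the second homology groups and complete the proof of Theorem~\ref{thm_main}.

\section{Preliminaries}\label{sec_prelim}

We write $[u,v]=uvu^{-1}v^{-1}$. To treat the liftable and the symmetric groups together, we put $G_k=\SM$ and $G_{\ast,k}=\SMp$ for $k\geq 3$, and $G_1=\LM$ and $G_{\ast,1}=\LMp$. From now on, $k=1$ or $k\geq 3$.

\subsection{Mixed braid groups}\label{sec_mixed}

Let $B_N$ be the braid group with standard generators $\sigma_1,\dots,\sigma_{N-1}$, and let $\Delta$ be the half twist of all strands. By the \emph{Artin relations} we mean the usual defining relations among the $\sigma_i$. For $N=a+b$ with $a,b\geq 2$, the \emph{mixed braid group} $B_{a,b}$ consists of the braids which preserve the set of the first $a$ points. Put $p=a-1$, $q=b-1$, and
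\[
x_i=\sigma_i\ \ (1\leq i\leq p),\qquad y_j=\sigma_{N-j}\ \ (1\leq j\leq q),\qquad \tau=\sigma_a^2 .
\]
These elements satisfy the following relations, which we call the \emph{relations~$(A)$}:
\begin{itemize}
\item the Artin relations among $x_1,\dots,x_p$, and those among $y_1,\dots,y_q$,
\item $[x_i,y_j]=1$ for all $i$ and $j$,
\item $[x_i,\tau]=1$ for $i<p$, and $[y_j,\tau]=1$ for $j<q$.
\end{itemize}
We will use the following words in $x_i$, $y_j$, and $\tau$:
\begin{gather*}
\bx=x_p,\qquad \by=y_q,\qquad P=x_p\cdots x_1,\qquad Q=y_q\cdots y_1,\\
\beta_x=(\bx\tau)^2(\tau\bx)^{-2},\qquad \beta_y=(\by\tau)^2(\tau\by)^{-2},\\
\tau_x=\bx\tau\bx^{-1},\qquad \tau_y=\by\tau\by^{-1},\qquad \gamma=[\tau_x,\tau_y],\\
t_1=\tau,\qquad t_{l+1}=y_{b-l}t_ly_{b-l}^{-1}\ \ (1\leq l\leq q),\qquad \Pi=t_1t_2\cdots t_b,\\
J_l=x_l\cdots x_1x_1\cdots x_l,\qquad J=J_p,\qquad T=J_1J_2\cdots J_p .
\end{gather*}
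Under the Artin relations, $T=P^a$ and $Q^b$ are the full twists in the $x_i$ and in the $y_j$, and $J_l$ commutes with $x_1,\dots,x_{l-1}$.

\begin{prop}[Manfredini~\cite{M}]\label{prop_M}
The group $B_{a,b}$ admits the presentation with generators $x_i$, $y_j$, $\tau$ and defining relations $(A)$ and $\beta_x=\beta_y=\gamma=1$.
\end{prop}

In $B_{a,b}$, the element $\Pi=\sigma_a\cdots\sigma_{N-1}\sigma_{N-1}\cdots\sigma_a$ takes the $a$-th strand once around the last $b$ strands. If we regard these $b$ strands as one thick strand, then $(\Pi P)^a$ is the full twist of the resulting $a+1$ strands. Hence
\begin{equation}\label{eq_full}
\Delta^2=(\Pi P)^aQ^b .
\end{equation}

\begin{lem}\label{lem_Pi}
Suppose that elements $y_1,\dots,y_q,\tau$ of a group satisfy those relations in $(A)$ which involve no $x_i$.
\begin{enumerate}
\item For $i<j$, some element of $\langle y_1,\dots,y_q\rangle$ conjugates $(t_1,t_2)$ to $(t_i,t_j)$.
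\item For each $j$, the element $y_j$ commutes with $\Pi$ if and only if $\beta_y=1$.
\item If $\beta_y=1$, then $\Pi Q^b$ commutes with $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta_l=y_{b-l}$. Then $\eta_l$ commutes with $t_j$ for $j\neq l,l+1$. Hence $(\eta_{i-1}\cdots\eta_1)(\eta_{j-1}\cdots\eta_2)$ has the property in (1). For $j=i+1$, this element also conjugates $\eta_1$ to $\eta_i$. Now $\eta_i$ commutes with $\Pi$ if and only if it commutes with $t_it_{i+1}$. This holds if and only if $\by$ commutes with $t_1t_2=\tau\by\tau\by^{-1}$, which proves (2). Since $Qt_lQ^{-1}=t_{l+1}$ for $l<b$, we have $\Pi Q^b=(\tau Q)^b$. If $\beta_y=1$, this element commutes with both $\tau Q$ and $Q$, which proves (3).
\end{proof}

\subsection{Descriptions of the mapping class groups by mixed braids}

The group $\LMb\cong\SMb$ is the group of parity-preserving braids in $B_{2n+1}$, and its boundary twist is $\Delta^2$. Thus \cite[Theorems~5.2 and~6.11]{HO} give
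\begin{equation}\label{eq_groups}
\LMb\cong\SMb\cong B_{a,b},\qquad G_{\ast,k}\cong B_{a,b}/\langle\Delta^{2k}\rangle
\end{equation}
for either choice of $\{a,b\}=\{n,n+1\}$.

For closed surfaces we take $a=b=m$, where $m=n+1$, and put
\[
\zeta=J\Pi,\qquad E=TQ^{-m}.
\]
We use one more generator $r$ and write $w^*=rwr^{-1}$.

\begin{prop}\label{prop_closed}
A presentation for $G_k$ is obtained from the presentation for $B_{m,m}$ in Proposition~\ref{prop_M} by adding the generator $r$, the relations saying that $\zeta$ commutes with all $x_i$, $y_j$, and $\tau$, and the relations
\[
r^2=1,\quad x_i^*=y_i,\quad \tau^*=\tau,\quad \zeta^k=1,\quad \zeta^*=\zeta^{-1},\quad E=\zeta^m .
\]
The element $\zeta$ generates the deck group.
\end{prop}

\begin{proof}
If $\zeta$ commutes with the $x_i$ and the $y_j$, then $\Pi P=(x_1\cdots x_n)^{-1}\zeta$, and \eqref{eq_full} becomes
\begin{equation}\label{eq_E}
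\Delta^2=E^{-1}\zeta^m .
\end{equation}
So we may replace the last relation by $\Delta^2=1$. Place the branch points symmetrically on a diameter of a disk $D\subset\Sigma_0$, so that the first $m$ of them have monodromy $+1$. Let $r$ be the half turn of $\Sigma_0$ about the center of $D$. It is an involution, and it conjugates $\sigma_i$ to $\sigma_{2m-i}$.

The mapping class group of the marked sphere is the quotient of $B_{2m}$ by the normal closure of $\Delta^2$ and $\kappa=\sigma_1\cdots\sigma_{2m-1}\sigma_{2m-1}\cdots\sigma_1$ \cite[Section~9.1]{FM}. The braid $\kappa$ commutes with $\sigma_2,\dots,\sigma_{2m-1}$, and $B_{m,m}$ contains all pure braids. Therefore every conjugate of $\kappa$ is conjugate in $B_{m,m}$ to $\zeta=P\kappa P^{-1}$ or to $\zeta^*$. Since $G_1$ is the semidirect product of the image of $B_{m,m}$ and $\langle r\rangle$, the case $k=1$ follows.

Let $k\geq 3$. The preimage of $\Sigma_0-D$ consists of $k$ disks, and each element of $B_{m,m}$ has a unique lift which is the identity on them. This defines a homomorphism $\lambda\colon B_{m,m}\to G_k$ with $\lambda(\Delta^2)=1$. The braid $\zeta^{-1}\Delta^2$ is the Dehn twist along a curve in $D$ which encloses all branch points but one. The preimage of the outer side of this curve is a single disk, so $\lambda(\zeta)$ is a generator of the deck group. A lift of $r$ inverts the deck group. Hence it permutes the $k$ disks as a reflection of $\Z_k$, and so it is an involution. It conjugates $\lambda(w)$ to $\lambda(w^*)$. Thus all the relations hold in $G_k$. In the presented group, $\langle\zeta\rangle$ is a normal subgroup of order at most $k$ with quotient $G_1$. The Birman--Hilden sequence $1\to\Z_k\to G_k\to G_1\to 1$ now gives the claim.
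\end{proof}

\section{Combining relations}\label{sec_tools}

\subsection{Products of commutators}

\begin{lem}\label{lem_sep}
Suppose that elements $\sigma,\sigma',z,w$ of a group satisfy $\sigma\sigma'\sigma=\sigma'\sigma\sigma'$ and $[\sigma',z]\,w=1$. If $\sigma$ commutes with $z$ and $w$, then $[\sigma',z]=w=1$.
\end{lem}

\begin{proof}
The element $\sigma$ commutes with $\sigma'z\sigma'^{-1}=w^{-1}z$. Hence $z$ commutes with $\sigma'^{-1}\sigma\sigma'=\sigma\sigma'\sigma^{-1}$, and so with $\sigma'$.
\end{proof}

For elements $x$ and $\delta$ of a group, put $x_1=x$, $\delta_1=\delta$, and
\[
x_{i+1}=\delta_ix_i\delta_i^{-1}\ \ (1\leq i<p),\qquad \delta_{i+1}=x_i^{-1}\delta_i\ \ (1\leq i\leq p),\qquad c=\delta_{p+1}.
\]
We call $(x_1,\dots,x_p;c)$ the \emph{chain of length $p$} of $(x,\delta)$. Note that $\delta_i=x_i\cdots x_pc$. If some elements $x_1,\dots,x_p$ satisfy the Artin relations and $c$ commutes with $x_1,\dots,x_{p-1}$, then $(x_1,\dots,x_p;c)$ is the chain of $(x_1,x_1\cdots x_pc)$. All products below are taken in increasing order of the index.

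\begin{lem}\label{lem_chain}
Let $x,\delta,y$ be elements of a group, and let $(x_1,\dots,x_p;c)$ be the chain of $(x,\delta)$ of length $p\geq 3$. Put $K_i=\langle x_i,\dots,x_p,c,y\rangle$ for $1\leq i\leq p+1$. Suppose that $[x_1,x_3]=[x_1,\delta_3]=[x_1,y]=1$ and
\[
\Bigl(\prod_{i=2}^{p-2}[x_i,x_{i+2}]\Bigr)u=1,\qquad \Bigl(\prod_{i=2}^{p}[x_i,y]\Bigr)v=1
\]
for some $u\in\langle K_{p-1},J,T\rangle$ and $v\in\langle K_{p+1},J,T\rangle$. Then $x_1,\dots,x_p$ satisfy the Artin relations and commute with $y$, the elements $x_1,\dots,x_{p-1}$ commute with $c$, and $u=v=1$.
\end{lem}

\begin{proof}
We have $K_i=\langle x_i,\delta_i,y\rangle$ for $i\leq p$, and $K_{p+1}=\langle\delta_{p+1},y\rangle$. For $1\leq i\leq p-1$, let $(H_i)$ be the statement that $x_i$ commutes with $K_{i+2}$. By assumption $(H_1)$ holds. Since $\delta_i=x_ix_{i+1}\delta_{i+2}$ conjugates $x_i$ to $x_{i+1}$, we have
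\begin{equation}\label{eq_br}
[x_i,\delta_{i+2}]=1\quad\Longleftrightarrow\quad x_ix_{i+1}x_i=x_{i+1}x_ix_{i+1}.
\end{equation}

Assume $(H_1),\dots,(H_i)$. Then $x_1,\dots,x_{i+1}$ satisfy the Artin relations, so $x_i$ commutes with $J_{i+1}$ and with $J_1\cdots J_{i+1}$. It also commutes with $x_l$ for $l\geq i+2$, and therefore with $J$ and $T$.

In the second product, the factors of index at most $i$ are trivial, while $v$ and the factors of index at least $i+2$ commute with $x_i$. Lemma~\ref{lem_sep} with $(\sigma,\sigma')=(x_i,x_{i+1})$ gives $[x_{i+1},y]=1$. If $i\leq p-3$, then $u$ commutes with $x_i$, and the first product gives $[x_{i+1},x_{i+3}]=1$ in the same way. If $i\leq p-2$, then $\delta_i=x_i\delta_{i+1}$ conjugates $x_{i+1}$ to $x_ix_{i+2}x_i^{-1}=x_{i+2}$. So it carries the braid relation between $x_i$ and $x_{i+1}$ to that between $x_{i+1}$ and $x_{i+2}$. By \eqref{eq_br} we get $[x_{i+1},\delta_{i+3}]=1$, and $(H_{i+1})$ follows.

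By induction all $(H_i)$ hold, and the step $i=p-1$ gives $[x_p,y]=1$. All factors of the two products are now trivial, so $u=v=1$.
\end{proof}

Taking $y=v=1$ and $u=c$, we obtain the following corollary.

\begin{cor}\label{cor_braid}
For $p\geq 3$, we have
\[
B_{p+1}\cong\Bigl\langle x,\delta\ \Big|\ [x_1,x_3],\ [x_1,\delta_3],\ \Bigl(\prod_{i=2}^{p-2}[x_i,x_{i+2}]\Bigr)\delta_{p+1}\Bigr\rangle .
\]
\end{cor}

\subsection{A criterion for centrality}

The next lemma allows us to combine $\gamma$ with another relator.

\begin{lem}\label{lem_central}
Let $p,q\geq 3$, and let $\Gamma$ be a group generated by elements $x_i,y_j,\tau$ which satisfy $(A)$. If $\gamma$ commutes with all $x_i$, all $y_j$, and $\Pi$, then $\gamma$ is central in $\Gamma$. If in addition $\beta_x$ and $\beta_y$ are central, then $\gamma^2=1$.
\end{lem}

\begin{proof}
Let $F$ be the subgroup generated by the $x_i$ and the $y_j$, let $C$ be the centralizer of $F$, and let $L=\langle\bx,\by,\tau\rangle$. Put $\phi=x_{p-1}x_py_{q-1}^{-1}y_q^{-1}$ and $\theta=\phi\tau\phi^{-1}$. Since $\phi^{-1}\bx\phi=x_{p-1}$ and $\phi^{-1}\by\phi=y_{q-1}$, the element $\theta$ commutes with $\bx$ and $\by$. Conjugating $\gamma=[\tau_x,\tau_y]$ by $x_{p-1}y_{q-1}^{-1}y_q^{-1}$, we get $\theta\tau\theta^{-1}=\gamma\tau$. Hence $\theta L\theta^{-1}\subset L$.

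Let $w\in C\cap L$ and $w'=\tau w\tau^{-1}$. Then $w'$ commutes with $x_i$ for $i<p$ and with $y_j$ for $j<q$. Moreover $w'=\phi^{-1}\theta w\theta^{-1}\phi\in\phi^{-1}L\phi$, and $x_{p-2}$ and $y_{q-2}$ commute with $L$. So $w'$ commutes with
\begin{align*}
\phi^{-1}x_{p-2}\phi&=(x_{p-2}x_{p-1})x_p(x_{p-2}x_{p-1})^{-1},\\
\phi^{-1}y_{q-2}\phi&=(y_{q-1}y_{q-2})^{-1}y_q(y_{q-1}y_{q-2}).
\end{align*}
Thus $w'\in C\cap L$. It follows that $\gamma_l=\tau^l\gamma\tau^{-l}$ lies in $C$ for $l\geq 0$, and that every $F$-conjugate of $\tau$ conjugates $\gamma_l$ to $\gamma_{l+1}$. In particular $\gamma=\Pi\gamma\Pi^{-1}=\gamma_b$, and so $\gamma_l\in C$ for all $l\in\Z$.

Hence $\gamma_1$ commutes with $\tau^lF\tau^{-l}$ for all $l$. Since the word $\gamma$ has exponent sum zero in $\tau$, the elements $\gamma_1$ and $\gamma$ commute. Therefore
\[
\gamma_1=\theta\gamma\theta^{-1}=[\gamma\tau_x,\gamma\tau_y]=\gamma\gamma_1\gamma\gamma_1^{-1}\gamma^{-1}=\gamma ,
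\]
and $\gamma$ is central. If $\beta_x$ and $\beta_y$ are central, then $\bx\by\tau$ conjugates $\tau_x$ to $\beta_x\tau_y$ and $\tau_y$ to $\beta_y\tau_x$. This gives $\gamma=[\tau_y,\tau_x]=\gamma^{-1}$.
\end{proof}

\section{Presentations for the groups with one boundary component or one marked point}\label{sec_b}

Throughout this section, $n\geq 4$ and $\{a,b\}=\{n,n+1\}$, where $b$ is the odd one. Thus $p,q\geq 3$.

\subsection{Main theorems for one boundary component and one marked point}\label{sec_words}

In the free group on $x,y,\delta$, let $(x_1,\dots,x_p;c)$ be the chain of $(x,\delta)$, and let $(y_1,\dots,y_q;\tau)$ be the chain of $(y,c)$. Then
\[
\delta=x_1\cdots x_p\,y_1\cdots y_q\,\tau ,
\]
and all the words of Section~\ref{sec_mixed} become words in $x,y,\delta$. Put $c_3=y_3\cdots y_q\tau$, $Z=(\Pi P)^aQ^b$, and
\[
U_x=\prod_{i=2}^{p-2}[x_i,x_{i+2}],\quad U_y=\prod_{j=2}^{q-2}[y_j,y_{j+2}],\quad V_x=\prod_{i=2}^{p}[x_i,y],\quad V_y=\prod_{j=2}^{q}[y_j,\bx].
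\]

\begin{thm}\label{thm_b}
The group $\LMb\cong\SMb$ admits the presentation with generators $x,y,\delta$ and the following eight defining relations:
\begin{enumerate}
\item $[x_1,x_3]=[x_1,\delta_3]=[x,y]=[y_1,y_3]=[y_1,c_3]=1$,
\item $V_xU_y\beta_y=1$,
\item $U_xV_y\beta_x=1$,
\item $\gamma=1$.
\end{enumerate}
For every $k$, adding the relation $Z^k=1$ gives a presentation for $G_{\ast,k}$.
\end{thm}

\begin{thm}\label{thm_p}
For odd $k$, the group $G_{\ast,k}$ admits the presentation which is obtained from the presentation for $\LMb$ in Theorem~\ref{thm_b} by replacing the relations $(3)$ and $(4)$ with
\begin{enumerate}
\item[$(3')$] $U_x\gamma\beta_x^{-1}=1$,
\item[$(4')$] $V_yZ^k\beta_x=1$.
\end{enumerate}
\end{thm}

\subsection{Proofs of the presentations}

Send $x$, $y$, and $\delta$ to the elements $x_1$, $y_1$, and $x_1\cdots x_py_1\cdots y_q\tau$ of $B_{a,b}$. Then the words $x_i,y_j,\tau$ go to the braids of the same names, and $Z$ goes to $\Delta^2$. So the relations in the two theorems hold in the groups \eqref{eq_groups}. It remains to derive from them the relations of Proposition~\ref{prop_M}, and also $Z^k=1$ in the case of Theorem~\ref{thm_p}.

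\begin{proof}[Proof of Theorem~\ref{thm_b}]
Apply Lemma~\ref{lem_chain} to $(x,\delta,y)$ with $u=V_y\beta_x\in K_p$ and $v=U_y\beta_y\in K_{p+1}$. We obtain the Artin relations among the $x_i$ and the relations $[\bx,y]=V_y\beta_x=U_y\beta_y=1$. We also see that $x_1,\dots,x_{p-1}$ commute with $\langle c,y\rangle$, which contains $\tau$ and all $y_j$. Now apply Lemma~\ref{lem_chain} to $(y,c,\bx)$ with $u=\beta_y$ and $v=\beta_x$. This gives the rest of $(A)$, and $\beta_x=\beta_y=1$. The last statement follows from \eqref{eq_groups}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_p}]
Apply Lemma~\ref{lem_chain} to $(x,\delta,y)$ with $u=\gamma\beta_x^{-1}$ and $v=U_y\beta_y$, and then to $(y,c,1)$ with $u=\beta_y$ and $v=1$. We obtain $\beta_x=\gamma$, $\beta_y=1$, and all of $(A)$ except $[y_j,\bx]=1$ for $j\geq 2$. By Lemma~\ref{lem_Pi}, every $y_j$ commutes with $\Pi$. Suppose that $j<q$ and that $y_1,\dots,y_j$ commute with $\bx$. Then $y_j$ commutes with $Z$, with $\beta_x$, and with $[y_l,\bx]$ for $l\geq j+2$. So $(4')$ and Lemma~\ref{lem_sep} give $[y_{j+1},\bx]=1$. By induction $(A)$ holds, and
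\[
\gamma=\beta_x=Z^{-k}.
\]
It suffices to prove that $\gamma=1$.

As a power of $Z$, the element $\gamma$ commutes with all $y_j$ and with $\Pi P$. Being equal to $\beta_x$, it commutes with $x_1$. Since
\begin{equation}\label{eq_shift}
(\Pi P)^{-1}x_i(\Pi P)=x_{i+1}\qquad(i<p),
\end{equation}
it commutes with all $x_i$, and hence with $\Pi$. By Lemma~\ref{lem_central}, $\gamma$ is central and $\gamma^2=1$.

Put $t_j'=\bx t_j\bx^{-1}$. Conjugating $\beta_x=\gamma$ by elements of $\langle y_1,\dots,y_q\rangle$, we get $\bx(t_jt_j')\bx^{-1}=\gamma t_jt_j'$. By Lemma~\ref{lem_Pi}~(1), we have $[t_i',t_j]=\gamma$ for $i<j$. So the element $W=\Pi\bx\Pi$ equals $(t_1t_1')\cdots(t_bt_b')\bx$ up to a power of $\gamma$, and therefore $W^{-1}\bx W=\gamma^b\bx$. We also have $(\Pi P)^2=W\bx^{-1}P^2$ and $P^{-2}\bx P^2=x_1$. Together with \eqref{eq_shift}, these give
\[
Z^{-1}x_1Z=(\Pi P)^{-2}\bx(\Pi P)^2=\gamma^bx_1 .
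\]
Since $Z^k$ is central, we get $\gamma^{bk}=1$. As $bk$ is odd, $\gamma=1$.
\end{proof}

\section{Presentations for the groups of closed surfaces}\label{sec_c}

In this section, $a=b=m=n+1$ and $p=q=n$.

\subsection{Main theorem for closed surfaces}

We work in the free group on $x,\delta,r$, and use the words of Section~\ref{sec_words} with $y=x^*=rxr^{-1}$. Recall that $\zeta=J\Pi$ and $E=TQ^{-m}$. If $k=1$ or $k$ is even, put $s=0$. If $k\geq 3$ is odd, choose an integer $s$ such that $s(1+ms)$ is prime to $k$. This is possible because each prime divisor of $k$ excludes at most two residues. Put $f=m(1+ms)$.

\begin{thm}\label{thm_c}
For $n\geq 3$, the group $G_k$ admits the presentation with generators $x,\delta,r$ and the following defining relations:
\begin{enumerate}
\item $[x_1,x_3]=[x_1,\delta_3]=[x,y]=1$,
\item $r^2=1$,
\item $c=(x_1\cdots x_n\tau\zeta^{2s})^*$,
\item $V_x\zeta^k=1$,
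\item $U_x\,[x_{n-1},\gamma]\,[x_n,y_n]\,E\zeta^{-f}\gamma=1$,
\item $\zeta\zeta^*=1$, included only when $k$ is even,
\item $\gamma=1$, included only when $n$ is even.
\end{enumerate}
\end{thm}

\subsection{Proof of the presentation}

Let $\Gamma$ be the group with this presentation, and let $\Gamma_0$ be its subgroup generated by the $x_i$, the $y_j$, and $\tau$.

\begin{lem}\label{lem_c1}
In $\Gamma$, the relations $(A)$ hold, and
\[
y_i=x_i^*,\quad \tau^*=\tau\zeta^{2s},\quad \zeta^k=1,\quad \zeta^*=\zeta^{-1},\quad \gamma=\zeta^fE^{-1}.
\]
\end{lem}

\begin{proof}
Lemma~\ref{lem_chain} applies to the relations (1), (4), and (5). So the $x_i$ satisfy the Artin relations, the elements $x_1,\dots,x_{n-1}$ commute with $y_j$, $\tau$, $\zeta$, and $E$, and
\[
\zeta^k=1,\qquad [x_{n-1},\gamma]\,[x_n,y_n]\,E\zeta^{-f}\gamma=1 .
\]
Lemma~\ref{lem_sep} with $(\sigma,\sigma')=(x_{n-2},x_{n-1})$ gives $[x_{n-1},\gamma]=1$. The same lemma with $(x_{n-1},x_n)$ then gives $[x_n,y_n]=1$ and $\gamma=\zeta^fE^{-1}$.

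The chain of $(x,x_1\cdots x_n\tau\zeta^{2s})$ is $(x_1,\dots,x_n;\tau\zeta^{2s})$. By (3), its conjugate by $r$ is the chain of $(y,c)$. Thus $y_i=x_i^*$ and $\tau=(\tau\zeta^{2s})^*$. The remaining relations in $(A)$ now follow by conjugating known relations by $r$. From $r^2=1$ we get $\tau^*=\tau\zeta^{2s}$, and hence $(\zeta^*)^{2s}=\zeta^{-2s}$. For odd $k$ this gives $\zeta^*=\zeta^{-1}$, because $2s$ is prime to $k$. For even $k$ we use (6).
\end{proof}

\begin{lem}\label{lem_c2}
In $\Gamma$, we have $\beta_x=\beta_y=\gamma=1$, and $\zeta$ is central in $\Gamma_0$.
\end{lem}

\begin{proof}
Since $\zeta$ commutes with $x_{n-1}$ and $\zeta^*=\zeta^{-1}$, the element $\zeta=J\Pi$ commutes with $y_{n-1}$. By Lemma~\ref{lem_Pi}~(2), we have $\beta_y=1$, and $\zeta$ commutes with all $y_j$. Conjugation by $r$ shows that $\zeta$ commutes with all $x_i$. Hence $\gamma=\zeta^fE^{-1}$ commutes with all $x_i$, all $y_j$, and $\Pi=J^{-1}\zeta$. By Lemma~\ref{lem_central}, $\gamma$ is central in $\Gamma_0$.

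Next we prove $\beta_x=1$. Put $\omega=\zeta^{2s}$, so that $\tau^*=\tau\omega$. Since $E^*=E^{-1}$, we have $\gamma^*=\gamma^{-1}$, that is, $[\tau_y\omega,\tau_x\omega]=[\tau_y,\tau_x]$. This says that $\omega$ commutes with $\tau_x\tau_y^{-1}$, or equivalently that $\tau^{-1}\omega\tau$ commutes with $\bx^{-1}\by$. The element $\tau^{-1}\omega\tau$ also commutes with $y_{n-1}$. So it commutes with $\by y_{n-1}\by^{-1}=y_{n-1}^{-1}\by y_{n-1}$, and hence with $\by$. Thus $\omega$ commutes with $\by(\tau\by\tau^{-1})\by^{-1}$, which equals $\tau^{-1}\by\tau$ because $\beta_y=1$. Therefore
\[
(\by\tau\omega)^2=\tau\omega(\tau^{-1}\by\tau)\by\tau\omega=\tau\omega\,\by\tau\by\,\omega=(\tau\omega\by)^2 .
\]
Conjugation by $r$ gives $\beta_x=1$, and then $\gamma^2=1$ by Lemma~\ref{lem_central}.

Since $J=\bx J_{n-1}\bx$, we have
\[
\zeta=\bx^{-1}\zeta\bx=J_{n-1}\cdot\bx\tau\bx\cdot\prod_{j=2}^{m}\bx^{-1}t_j\bx .
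\]
The element $\tau$ commutes with $J_{n-1}$ and with $\bx\tau\bx$. By Lemma~\ref{lem_Pi}~(1), we have $[\tau,\bx^{-1}t_j\bx]=\gamma$ for $j\geq 2$. Hence
\begin{equation}\label{eq_tz}
[\tau,\zeta]=\gamma^n .
\end{equation}
On the other hand,
\[
\zeta^{f-1}\gamma^{-1}=\zeta^{-1}E=J_1\cdots J_{n-1}(\Pi Q^m)^{-1}
\]
commutes with $\tau$ by Lemma~\ref{lem_Pi}~(3). So $\gamma^{n(f-1)}=1$. If $n$ is odd, then $f$ is even and we get $\gamma=1$. If $n$ is even, then $\gamma=1$ by (7). Finally, \eqref{eq_tz} shows that $\zeta$ commutes with $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_c}]
Denote the elements $\tau$ and $\zeta$ of $G_k$ in Proposition~\ref{prop_closed} by $\tau_0$ and $\zeta_0$. Let $z$ be the power of $\zeta_0$ with $z^{1+ms}=\zeta_0$. Send
\[
x\mapsto x_1,\qquad \delta\mapsto x_1\cdots x_ny_1\cdots y_n\tau_0z^{-s},\qquad r\mapsto r .
\]
Then the words $x_i$, $y_j$, $\tau$, $\zeta$, and $E$ go to $x_i$, $y_j$, $\tau_0z^{-s}$, $\zeta_0z^{-ms}=z$, and $z^f$. So the relations (1)--(7) hold, and we obtain a homomorphism $\Gamma\to G_k$.

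Conversely, substituting $\tau\zeta^s$ for $\tau$ in $J\Pi$ gives the element $\zeta^{1+ms}$ of $\Gamma$. By Lemmas~\ref{lem_c1} and~\ref{lem_c2}, the elements $x_i,y_j,\tau\zeta^s,r$ therefore satisfy the relations of Proposition~\ref{prop_closed}. They generate $\Gamma$, because $1+ms$ is prime to $k$. This gives a surjection $G_k\to\Gamma$, and the composite $G_k\to\Gamma\to G_k$ is the identity. Hence $\Gamma\cong G_k$.
\end{proof}

\subsection{Two generators for even $n$}

\begin{proof}[Proof of Theorem~\ref{thm_even}]
In this proof we arrange the branch points in $D$ in their original alternating order. We identify a parity-preserving braid in $B_{2n+2}$ with its image in $G_k$ under the homomorphism $\lambda$ from the proof of Proposition~\ref{prop_closed}. Put $e_i=\sigma_i^2$ and $h_i=\sigma_i\sigma_{i+1}\sigma_i$, and let $u\in G_k$ be a lift of the parity-reversing braid $\sigma_1\cdots\sigma_{2n}\sigma_{2n+1}^{-1}$. We show that $H=\langle h_1,u\rangle$ equals $G_k$.

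Since $uh_iu^{-1}=h_{i+1}$ for $i\leq 2n-2$, the group $H$ contains $M_0=\langle h_1,\dots,h_{2n-1}\rangle$. We use the following identities in the braid group \cite[Lemmas~2.3 and~2.4]{HO}:
\[
h_ie_i=e_{i+1}h_i,\qquad [h_i,h_{i+1}]=e_ie_{i+2}^{-1},\qquad h_1h_3h_1(h_3h_1h_3)^{-1}=e_2e_3^{-1}.
\]
They show that $e_ie_j^{-1}\in M_0$ for all $i,j\leq 2n$. Since $e_i$ commutes with $e_{i+2}$ and $e_1$ commutes with $e_4$, we also have $e_i^{-1}e_j\in M_0$. As $e_i^{\pm1}h_ie_i^{\mp1}=e_i^{\pm1}e_{i+1}^{\mp1}h_i$, it follows that $e_1$ normalizes $M_0$.

By \cite[Corollary~5.4]{HO}, the braids $h_1,\dots,h_{2n-1},e_1$ generate $\LMb$. Its image in $G_k$ contains the deck group and maps onto $\LMp$, so it is the stabilizer of the last branch point. Thus $M_0$ is normal in this stabilizer. Since $u$ permutes the branch points cyclically, every conjugate of $M_0$ in $G_k$ has the form $u^iM_0u^{-i}$. Therefore $H$ contains the normal closure $M$ of $h_1$. The quotient $G_k/M$ is generated by $e_1$ and $u$. It is abelian, because $ue_1u^{-1}=e_2$ and $e_1e_2^{-1}\in M$.

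As $m$ is odd, Proposition~\ref{prop_closed} shows that $H_1(G_k;\Z)$ is generated by $x_1,\tau,r$ subject to $2r=0$ and $2nx_1+(n+1)\tau=0$. Its torsion subgroup is $\{0,r\}$. Each $e_i$ represents $\tau$, and $h_1=e_1\cdot\sigma_1^{-1}\sigma_2\sigma_1$ represents $\tau+x_1$. So $G_k/M$ is the direct sum of $\langle r\rangle\cong\Z_2$ and $\langle\tau\rangle\cong\Z_{n-1}$. The element $ue_{2n+1}$ is a lift of $\sigma_1\cdots\sigma_{2n+1}$. It has finite order and reverses the parity, so it represents $r$. Hence $u$ represents $r-\tau$, which generates $G_k/M$ because $n-1$ is odd. Thus $H=G_k$.

For even $n\geq 4$, the presentation in Theorem~\ref{thm_c} has at most nine relations. Add the generators $h_1$ and $u$ with two relations defining them. Then add three relations expressing $x,\delta,r$ as words in $h_1$ and $u$, and use these three to eliminate $x,\delta,r$. The result has two generators and at most eleven relations.
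\end{proof}

\section{The second homology groups and minimality}\label{sec_h}

Put $b_i(G)=\dim H_i(G;\Z_2)$. Suppose that $G$ has a presentation with $d$ generators and $\rho'$ relations. The presentation complex has Euler characteristic $1-d+\rho'$, and its second homology surjects onto that of $G$. This gives the standard inequalities
\begin{equation}\label{eq_lower}
d\geq b_1(G),\qquad \rho'\geq b_2(G)+d-b_1(G).
\end{equation}
For commuting elements $v,w\in G$, let $v\wedge w$ be the image of the fundamental class of the torus under the corresponding homomorphism $\Z^2\to G$.

\begin{lem}\label{lem_h1}
For $a,b\geq 4$, we have $b_1(B_{a,b})=3$ and $b_2(B_{a,b})=8$.
\end{lem}

\begin{proof}
The disjoint union of the classifying spaces of the $B_{a,b}$ for $a,b\geq 0$ is the free algebra over the little $2$-cubes operad on two points $v$ and $w$. By Cohen \cite[Theorem~3.1]{C}, its homology with coefficients in $\Z_2$ is the polynomial algebra on the classes $\xi^j\ell$ with $j\geq 0$, where $\ell$ runs over the basic Lie words in $v$ and $w$ for the Browder bracket. The bracket raises the degree by one. The operation $\xi$ sends degree $i$ to degree $2i+1$ and doubles the weight $(a,b)$.

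The generators of degree one are $\xi v$, $\xi w$, and $[v,w]$, of weights $(2,0)$, $(0,2)$, and $(1,1)$. Those of degree two are $[v,[v,w]]$ and $[w,[v,w]]$, of weights $(2,1)$ and $(1,2)$. Up to powers of $v$ and $w$, there are thus three monomials of degree one and $6+2$ monomials of degree two. Each occurs exactly once in weight $(a,b)$ when $a,b\geq 4$.
\end{proof}

\begin{lem}\label{lem_h2}
For $n\geq 4$, we have $b_1(G_{\ast,k})=3$ and $b_2(G_{\ast,k})\geq 8$. If $k$ is even, then $b_2(G_{\ast,k})=9$.
\end{lem}

\begin{proof}
Put $B=B_{n+1,n}$ and $G=B/\langle\Delta^{2k}\rangle$. With coefficients in $\Z_2$, we have the Gysin sequence
\[
H_1(G)\xrightarrow{\ \mu\ }H_2(B)\to H_2(G)\to\Z_2\to H_1(B)\to H_1(G)\to 0,
\]
where $\mu(w)=w\wedge\Delta^{2k}$. The exponent sums of $\Delta^2$ in the $x_i$, in the $y_j$, and in $\tau$ are $n(n+1)$, $n(n-1)$, and $n(n+1)$. These are even, so the map $\Z_2\to H_1(B)$ is zero. Hence $b_1(G)=3$ and $b_2(G)=9-\operatorname{rank}\mu$. If $k$ is even, then $\mu=0$.

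For arbitrary $k$, regard $B$ as the group of parity-preserving braids in $B_{2n+1}$. Then $\Delta\in B$, and $\mu(w)=2k(w\wedge\Delta)=0$ whenever $w$ commutes with $\Delta$. This applies to the half twist of the middle three strands and to that of the middle five strands. Their classes in $H_1(B)$ are independent, as one sees from the signs of the induced permutations of the odd points and of the even points. So $\operatorname{rank}\mu\leq 1$.
\end{proof}

\begin{lem}\label{lem_h3}
For odd $n\geq 3$, we have $b_1(G_k)=3$ and $b_2(G_k)\geq 7$. If $k$ is even, then $b_2(G_k)\geq 8$.
\end{lem}

\begin{proof}
By \cite[Theorems~1.1 and~1.2]{HO}, the group $H_1(G_k;\Z)$ is $\Z\oplus\Z_2\oplus\Z_2$ for odd $k$ and $\Z\oplus\Z_2\oplus\Z_4$ for even $k$. So $b_1(G_k)=3$ and
\[
b_2(G_k)=2+\dim\bigl(H_2(G_k;\Z)\otimes\Z_2\bigr).
\]
We use the generators of Proposition~\ref{prop_closed}, and note that $m$ is even. Put
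\[
w_0=\bigl((x_1\cdots x_n)(y_1\cdots y_n)^{-1}\bigr)^{m/2},\qquad w=w_0\zeta^{-m/2}.
\]
Then $w^2=E\zeta^{-m}=1$ and $w^*=w^{-1}$, so $w$ commutes with $r$.

We define five classes in $H^2(G_1;\Z_2)$ and pull them back to $G_k$. Let $\alpha_1$ be the second Stiefel--Whitney class of the permutation representation on the branch points. Let $\alpha_2$ be that of the representation
\[
x_i\mapsto\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad y_j\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \tau\mapsto\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad r\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Let $\chi$, $\chi_\tau$, and $\chi_r$ be the exponent sums modulo $2$ in the $x_i$ and $y_j$ together, in $\tau$, and in $r$. Put $\alpha_3=\chi\cup\chi_\tau$ and $\alpha_4=\chi_r\cup\chi_\tau$. Finally, the spherical braid group is a central extension of the mapping class group of the marked sphere by $\langle\Delta^2\rangle\cong\Z_2$ \cite[Section~9.1]{FM}. Let $\alpha_5$ be the class of this extension. These classes take the following values:
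\[
\begin{array}{c|ccccc}
 & x_1\wedge x_3 & x_1\wedge y_1 & x_1\wedge\tau & r\wedge\tau & r\wedge w\\ \hline
\alpha_1 & 1&1&0&0&\ast\\
\alpha_2 & 0&1&0&0&\ast\\
\alpha_3 & 0&0&1&0&\ast\\
\alpha_4 & 0&0&0&1&\ast\\
\alpha_5 & 0&0&0&0&1
\end{array}
\]
The first two rows follow from the Whitney sum formula, and the next two from the cup product on the torus. For the last row, recall that the class of a central extension takes a commuting pair to the commutator of its lifts. We lift $r$ to $\Delta$. The first four pairs then commute already in $B_{2m}$. On the other hand, by \eqref{eq_E} we have $[\Delta,w_0]=w_0^{-2}=E^{-1}=\Delta^2$ in the spherical braid group. Hence the five integral classes are independent modulo $2$.

If $k$ is even, then $\zeta^{k/2}$ commutes with $r$. All $\alpha_i$ vanish on $r\wedge\zeta^{k/2}$, because $\zeta$ is trivial in $G_1$. The class of the central extension $G_{2k}\to G_k$ does not vanish on it, because $[r,\zeta^{k/2}]=\zeta^{-k}\neq 1$ in $G_{2k}$. This gives a sixth independent class.
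\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Theorems~\ref{thm_b}, \ref{thm_p}, and~\ref{thm_c} give presentations with three generators and $\rho$ relations. By Lemmas~\ref{lem_h1}, \ref{lem_h2}, and~\ref{lem_h3}, we have $b_1(G)=3$ and $b_2(G)\geq\rho$. The lower bounds follow from \eqref{eq_lower}. Applying \eqref{eq_lower} to our own presentations, we get $b_2(G)=\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} E.~Artin, \emph{Theorie der Z\"opfe}, Abh. Math. Sem. Univ. Hamburg \textbf{4} (1925), 47--72.

\bibitem{BH} J.~S. Birman and H.~M. Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. (2) \textbf{97} (1973), 424--439.

\bibitem{C} F.~R. Cohen, \emph{The homology of $\mathcal{C}_{n+1}$-spaces, $n\geq 0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. \textbf{533}, Springer, 1976, 207--351.

\bibitem{E} D.~B.~A. Epstein, \emph{Finite presentations of groups and $3$-manifolds}, Quart. J. Math. Oxford (2) \textbf{12} (1961), 205--212.

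\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GW} T.~Ghaswala and R.~R. Winarski, \emph{The liftable mapping class group of balanced superelliptic covers}, New York J. Math. \textbf{23} (2017), 133--164.

\bibitem{GKKL} R.~M. Guralnick, W.~M. Kantor, M.~Kassabov, and A.~Lubotzky, \emph{Presentations of finite simple groups: a computational approach}, J. Eur. Math. Soc. \textbf{13} (2011), 391--458.

\bibitem{HO} S.~Hirose and G.~Omori, \emph{Finite presentations for the balanced superelliptic mapping class groups}, arXiv:2203.13413.

\bibitem{KRS} P.~Kapari, K.~Rajeevsarathy, and A.~Sanghi, \emph{Generating the liftable mapping class groups of cyclic covers of spheres}, arXiv:2308.12071.

\bibitem{M} S.~Manfredini, \emph{Some subgroups of Artin's braid group}, Topology Appl. \textbf{78} (1997), 123--142.

\bibitem{O} G.~Omori, \emph{The balanced superelliptic mapping class groups are generated by three elements}, arXiv:2203.14460.

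\bibitem{V} V.~Vershinin, \emph{On presentations of generalizations of braids with few generators}, arXiv:math/0511179.

\end{thebibliography}

\end{document}
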